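# A Subexponential Method with a Sublinear Search Register for Finding Hadamard Matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

The most economical gate-based formulation of the Hadamard matrix search uses Turyn-type sequences. For a matrix of order $M$ it needs about $M/3$ qubits, and it has no proven success probability. We show that the same search can be posed on $q=O(M^{8/9}\log M)$ binary variables without losing any solution. The variables record the corrections needed by a deterministic polynomial-time decoder, and we prove that few corrections are ever needed. This gives a Quantum Approximate Optimization Algorithm (QAOA) on $q$ qubits that finds a solution, whenever one exists, with probability at least $1/4$ and with $\exp(O(M^{8/9}\log M))$ gates in total. Each layer can be built either with no ancillas and subexponential size, or with polynomial workspace and polynomial size. The decoder also lists all solutions classically in subexponential time. The results are asymptotic and are established by proof; no experiments are reported.

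## 1. Introduction

Since the random circuit sampling experiment of 2019 [1], much effort has gone into finding useful problems that fit on small quantum processors. The QAOA of Farhi et al. [2] is a common tool for this purpose, and problems about binary sequences are a common test. Shaydulin et al. [3] gave numerical evidence that the QAOA improves the exponential scaling of the search for low-autocorrelation sequences. Sciorilli et al. [4] treated that problem with far fewer qubits than variables, using a heuristic continuous relaxation.

A Hadamard matrix (H-matrix) of order $M$ is a $\pm1$ matrix with orthogonal rows, and one is conjectured to exist whenever $4$ divides $M$. Following the constructions announced in 2026 by Alpöge, Voinov and Reynolds-Haertle, all such orders below 2000 are settled; see the survey of Egan et al. [5]. One classical route is the Turyn method [6], which produced the order 428 [7]. It requires four sequences whose weighted non-periodic autocorrelations cancel. These Turyn-type sequences are known for even lengths up to 46 [5].

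The available searches fill in the sequences from both ends and prune the partial assignments [7, 8]. We know of no published subexponential bound for them. Even for two sequences, the Golay case, the method of Borwein and Ferguson [9] examines about $2^{n/2}$ cases at length $n$. A single sequence can be recovered from its autocorrelation by polynomial factorization [10], but that approach does not apply to a sum of autocorrelations.

Suksmono and Minato [11] formulated the Turyn method for a quantum annealer with $O(M^2)$ qubits. Suksmono [12] reduced this to $O(M)$ by moving to the QAOA, where many-body terms need no ancillas. In both formulations, each free entry of the sequences is a variable.

This paper reduces the number of variables itself, to $O(M^{8/9}\log M)$. We construct a decoder that guesses a solution step by step and is wrong only $O(M^{8/9})$ times, whatever the solution is. The search then runs over lists of corrections.

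Several ingredients are classical. The first stage of the decoder is an integer version of the order-basis iteration of Beckermann and Labahn [13]. The idea that integrality and a bounded sum of squares make most steps predictable goes back to Pisot [14] and Cantor [15]. The second stage is a block form of Babai's rounding [16], and our potential function rests on the determinant inequality of Stuhler and Grayson [17]. To our knowledge, the decoder and its correction bound are new.

## 2. Results

The non-periodic autocorrelation of a sequence $a=(a_1,\dots,a_n)$ at lag $r$ is $N_a(r)=\sum_{i=1}^{n-r}a_ia_{i+r}$. Shorter sequences are padded with zeros. All proofs not given here are in the Methods section.

### 2.1 A Short Encoding of the H-matrix Searching Problem

A Turyn-type quadruple $TT(n)$ consists of $\pm1$ sequences $X,Y,Z,W$ of lengths $n,n,n,n-1$ with

$$N_X(r)+N_Y(r)+2N_Z(r)+2N_W(r)=0\qquad(r\ge1).$$

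It yields an H-matrix of order $M=4(3n-1)$ by an explicit construction [5–7].

We solve a more general problem. Fix $k\ge1$ and positive integer weights $w_1,\dots,w_k$; implied constants depend only on these. Let $c=(c_0,\dots,c_{n-1})$ be an integer vector with $c_0\ge1$ and $|c_r|\le c_0$. A *solution* is a tuple of integer sequences $a_1,\dots,a_k$ of length $n$ such that

$$\sum_{j=1}^k w_jN_{a_j}(r)=c_r\qquad(0\le r<n).\tag{1}$$

**Theorem 1.** *There are a deterministic algorithm* Dec *and an explicit length*

$$q=O\!\left(c_0^{\,2k/(2k+1)}\log(2nc_0)\right)$$

*with the following properties.*

1. *For every $z\in\{0,1\}^q$, $\mathrm{Dec}(c,z)$ runs in time polynomial in $n$ and $c_0$, and returns a solution or "fail".*
2. *Every solution equals $\mathrm{Dec}(c,z)$ for some $z\in\{0,1\}^q$.*

*In particular, all solutions can be listed in time $2^q\,\mathrm{poly}(n,c_0)$.*

For $TT(n)$ we take $k=4$, weights $(1,1,2,2)$ and $c=(6n-2,0,\dots,0)$, and we discard outputs that are not $\pm1$ sequences of the required lengths. This gives

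$$q=O(M^{8/9}\log M).\tag{2}$$

The same bound holds for base sequences, which are four $\pm1$ sequences with unit weights and total length $M/2$ that also yield an H-matrix of order $M$ [5]. For Golay pairs, $k=2$, and all pairs of length $n$ are listed in time $\exp(O(n^{4/5}\log n))$.

### 2.2 QAOA Formulation

Put $C(z)=0$ if $\mathrm{Dec}(c,z)$ is a $TT(n)$, and $C(z)=1$ otherwise. On $q$ qubits we use the problem Hamiltonian and the Grover mixer [18]

$$\hat H_C=\sum_z C(z)\,|z\rangle\langle z|,\qquad \hat H_B=(|+\rangle\langle+|)^{\otimes q}.$$

The circuit applies $p$ layers $e^{-i\beta\hat H_B}e^{-i\gamma\hat H_C}$ to $|+\rangle^{\otimes q}$ and measures $z$.

**Theorem 2.** *Let $M=4(3n-1)$, and let $q$ be as in Eq. (2).*

1. *The zero-energy strings of $\hat H_C$ decode to exactly the set of all $TT(n)$.*
2. *Take $\beta=\gamma=\pi$, and draw $p$ uniformly from $\{0,\dots,\lceil2^{q/2}\rceil-1\}$. If a $TT(n)$ exists, the measured string yields an H-matrix of order $M$ with probability at least $1/4$.*
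3. *A layer can be implemented exactly with no ancillas and $O(q2^q)$ CNOT and one-qubit gates. It can also be implemented exactly with $\mathrm{poly}(M)$ ancillas and $\mathrm{poly}(M)$ gates.*

### 2.3 Performance Analysis

Table 1 compares the resources. The last column gives a cost that suffices to find a solution with constant probability.

| Method | Total qubits | Gates per layer | Guaranteed cost |
|---|---|---|---|
| Turyn QAOA [12] | $4n-11\approx M/3$ | $O(M^3)$ | none proved |
| Amplitude amplification on that encoding | $\Theta(M)$ | $\mathrm{poly}(M)$ | $2^{M/6}\,\mathrm{poly}(M)$ |
| This work, no ancillas | $q$ | $O(q2^q)$ | $2^{3q/2}\,\mathrm{poly}(M)$ |
| This work, with workspace | $q+\mathrm{poly}(M)$ | $\mathrm{poly}(M)$ | $2^{q/2}\,\mathrm{poly}(M)$ |
| This work, classical listing | 0 | not applicable | $2^{q}\,\mathrm{poly}(M)$ |

*Table 1. Resources for the Turyn search, with $q=O(M^{8/9}\log M)$.*

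The metric of [12] is xRAR, the success probability of an algorithm divided by that of a uniform guess of the $4n-11$ free entries. Suppose that $S_R\ge1$ of these guesses are solutions. By Theorem 1, at least $S_R$ of the $2^q$ strings decode to them. Hence even $p=0$, which is uniform sampling followed by polynomial-time decoding, achieves

$$\mathrm{xRAR}\ \ge\ \frac{S_R/2^q}{S_R/2^{4n-11}}\ =\ 2^{M/3-o(M)}.$$

For arbitrary right-hand sides in Eq. (1), an exponent of the form $1-\Theta(1/k)$ is the best possible.

**Proposition 3.** *Let $k\ge3$. For every $n$, some $c$ with $c_0=O(n^{(k-1)/(k-2)})$ has at least $2^n$ solutions. Thus the exponent $2k/(2k+1)$ in Theorem 1 cannot be replaced by one below $(k-2)/(k-1)$.*

## 3. Discussion

The Turyn search has been reduced from a linear to a sublinear number of variables, and its guaranteed cost from exponential to subexponential. The gain comes from the decoder, which is classical. The quantum circuit with workspace adds the usual quadratic speedup.

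The result has three limitations. First, we do not obtain a sublinear total qubit count and polynomial-size layers in the same circuit. The ancilla-free circuit has only $q$ qubits, but compiling it as described below costs as much as the classical listing. A reversible polynomial-time decoder with sublinear workspace would remove this gap.

Second, the constants are large. Our bound on $q$ is below $4n-11$ only far beyond the lengths now being searched. We claim no new H-matrix, and the method decides whether a $TT(n)$ exists without proving that it does.

Third, the proof uses a nilpotent shift, so it does not cover the periodic equations of the Williamson method.

## 4. Methods

### 4.1 Finding H-Matrices as a Lattice Problem

Put $d=2k$ and $w_{k+j}=w_j$. Let $V$ be the space of real arrays $f=(f_{j,i})$, with $1\le j\le d$ and $0\le i\le n$, under the inner product

$$\langle f,g\rangle=\sum_{j,i}w_jf_{j,i}g_{j,i}.$$

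Let $L\subset V$ be the lattice of integer arrays. A subspace is *rational* if vectors of $L$ span it. Let $U\subset V$ consist of the arrays whose column $0$ vanishes.

Let $S$ shift every row one place to the right, discarding column $n$. Its adjoint $S^*$ is the left shift. Then $\|S\|\le1$, $SV=U$, $S^nU=0$ and $\dim\ker S=d$. On $U$, the map $S^*$ is an isometry and $SS^*$ is the identity.

Let $U_0\subset U$ consist of the arrays with $f_{k+j,i}=f_{j,n+1-i}$ for $1\le j\le k$ and $1\le i\le n$. For $f,g\in U_0$,

$$\langle f,S^rg\rangle=\sum_{j=1}^kw_j\sum_{i=1}^{n-r}\big(f_{j,i+r}g_{j,i}+f_{j,i}g_{j,i+r}\big)=\langle g,S^rf\rangle.\tag{3}$$

Writing the sequences in the first $k$ rows identifies a solution with an array $F\in U_0\cap L$ satisfying

$$\langle F,S^rF\rangle=2c_r\qquad(0\le r<n).\tag{4}$$

Fix such an $F$, and put

$$E=\|F\|^2=2c_0,\qquad \mu=\lceil E^{1/(2d+2)}\rceil,\qquad T=2\mu .$$

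At each step, the decoder makes a deterministic guess from a finite list. The string $z$ tells it which guesses to replace, and by what. We follow the run in which every wrong guess is corrected, and we count the corrections. All ties are broken by a fixed rule.

For a lattice $\Delta$ define

$$\nu(\Delta)=\frac{T^{\operatorname{rank}\Delta}}{\det\Delta},\qquad \Psi(\Delta)=\max_{\Delta'\subseteq\Delta}\nu(\Delta').$$

The maximum is over sublattices of all ranks, and $\nu(\{0\})=1$. It exists because only finitely many sublattices have determinant below a given bound, and $\Psi\ge1$. A maximizer is *primitive*, meaning that it is the intersection of $\Delta$ with a subspace.

We use two facts about sublattices of a common lattice. If a lattice vector $u$ is not in $\operatorname{span}\Delta$, then

$$\nu(\Delta+\mathbb Zu)=\nu(\Delta)\,\frac{T}{\operatorname{dist}(u,\operatorname{span}\Delta)}.\tag{5}$$

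If $\Delta_2$ is primitive, then [17]

$$\nu(\Delta_1+\Delta_2)\,\nu(\Delta_1\cap\Delta_2)\ge\nu(\Delta_1)\,\nu(\Delta_2).\tag{6}$$

To see Eq. (6), extend a basis of $\Delta_1\cap\Delta_2$ to a basis of $\Delta_1$. The added vectors also extend a basis of $\Delta_2$ to a basis of $\Delta_1+\Delta_2$. Each distance in Eq. (5) can only be smaller in the second extension.

### 4.2 First Stage: Learning the Short Linear Relations

The decoder maintains a rational subspace $P\subseteq U$ with

$$SP\subseteq P,\qquad F\perp P.$$

Define

$$P^+=\{x\in V:Sx\in P\}=\ker S\oplus S^*P.$$

The sum is orthogonal, $P\subseteq P^+$, and $\dim P^+=\dim P+d$. The decoder also maintains the orthogonal projection $\varphi$ of $F$ onto $P^+$.

Let $\Gamma$ be the projection of $P^+\cap L$ onto $P^\perp$, a lattice of rank $d$. For $y\in\Gamma$ we have $\langle\varphi,y\rangle=\langle F,y\rangle\in\mathbb Z$. Put

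$$K=\{y\in\Gamma:\langle\varphi,y\rangle=0\}.$$

Initially $P=0$, and $\varphi$ is the last column of $F$, which is written in $z$. The stage stops as soon as

$$\text{every nonzero vector of }K\cap U\text{ has norm greater than }\mu.\tag{7}$$

**One step.** If Eq. (7) fails, take a shortest nonzero $g\in K\cap U$. It is primitive in $\Gamma$, and $\|g\|\le\mu$. Set $P'=P+\mathbb Rg$. This is a rational subspace of $U$, it is orthogonal to $F$, and it is $S$-invariant because $Sg\in P$. The dimension increases, so there are at most $dn$ steps. Primes denote the objects belonging to $P'$.

Put $e=S^*g$. Since $g\perp P$ and $S^*$ is an isometry on $U$,

$$e\perp P^+,\qquad \|e\|=\|g\|,\qquad (P')^+=P^+\oplus\mathbb Re.$$

Choose $\tilde g\in P^+\cap L$ projecting to $g$. Primitivity gives $P'\cap L=(P\cap L)+\mathbb Z\tilde g$, and therefore

$$(P')^+\cap L=(P^+\cap L)+\mathbb ZS^*\tilde g.$$

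Let $\bar\Gamma$ be the projection of $\Gamma$ onto $g^\perp$, and let $v$ be the projection of $S^*\tilde g$ onto $(P')^\perp$. As $S^*\tilde g-e\in P^+$, we obtain

$$\Gamma'=\bar\Gamma+\mathbb Zv,\qquad v=e+b,\qquad b\in\operatorname{span}\bar\Gamma.$$

The only new information needed is the integer $m=\langle F,v\rangle=\langle F,S^*\tilde g\rangle$. Indeed, $\langle F,e\rangle=m-\langle\varphi,b\rangle$, which determines $\varphi'$. This identity also gives

$$|m-\langle\varphi,b\rangle|\le\mu\sqrt E.\tag{8}$$

For any integer $m$, define

$$K_m=\{y+tv:\ y\in\bar\Gamma,\ t\in\mathbb Z,\ \langle\varphi,y\rangle+tm=0\}.$$

For the true value of $m$, this lattice is $K'$. **The decoder guesses the integer satisfying Eq. (8) that maximizes $\Psi(K_m)$.**

**Lemma 4.** *Let $\Delta$ be a sublattice of $\Gamma'$. Put $\bar\Delta=\Delta\cap\bar\Gamma$, and let $\hat\Delta\subseteq\Gamma$ be the preimage of $\bar\Delta$ under the projection onto $g^\perp$. Then either $\Delta=\bar\Delta$ and $\nu(\Delta)\le\nu(\hat\Delta)/2$, or $\Delta=\bar\Delta+\mathbb Z(y+tv)$ with $y\in\bar\Gamma$, $t\ge1$, and*

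$$\nu(\Delta)=\frac{\nu(\hat\Delta)}{\sqrt{t^2+\rho^2/\|g\|^2}},\qquad \rho=\operatorname{dist}(y+tb,\operatorname{span}\bar\Delta).\tag{9}$$

*Consequently $\Psi(K_m)\le\Psi(K)$ for every $m$, and $\Psi(\Gamma)\le T^d$ throughout the stage.*

*Proof.* Since $g$ is primitive, $\nu(\hat\Delta)=\nu(\bar\Delta)T/\|g\|$, and $T/\|g\|\ge2$. This settles the first case. Otherwise $\Delta/\bar\Delta$ is a nonzero subgroup of $\Gamma'/\bar\Gamma\cong\mathbb Z$, so $\Delta$ has the stated form. The squared distance from $y+tv$ to $\operatorname{span}\bar\Delta$ is $t^2\|g\|^2+\rho^2$. Eq. (5) then gives Eq. (9).

In both cases $\nu(\Delta)\le\nu(\hat\Delta)$, so $\Psi(\Gamma')\le\Psi(\Gamma)$. Initially $\Gamma\subseteq L$, so its sublattices have determinant at least $1$ and $\Psi(\Gamma)\le T^d$. Finally, if $\Delta\subseteq K_m$, then $\hat\Delta\subseteq K$ because $\varphi\perp g$. ∎

The next lemma shows that only one continuation can come close to preserving the potential.

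**Lemma 5.** *Put $\psi=\Psi(K)$ and $\eta=\psi^2/(16T^{2d})$. At most one integer $m$ satisfies $\Psi(K_m)>(1-\eta)\psi$.*

*Proof.* Lemma 4 gives $\psi\le T^d$, so $\eta\le1/16$. Suppose that $m_1\ne m_2$ both satisfy the inequality, and let $\Delta_i\subseteq K_{m_i}$ attain $\Psi(K_{m_i})$. Each $\Delta_i$ is primitive in $\Gamma'$, so $\hat\Delta_i$ is primitive in $\Gamma$. Moreover $\hat\Delta_i\subseteq K$, so $\nu(\hat\Delta_i)\le\psi$.

Since $1-\eta>1/2$, Lemma 4 forces $\Delta_i=\bar\Delta_i+\mathbb Z(y_i+v)$, with

$$\nu(\hat\Delta_i)>(1-\eta)\psi,\qquad \rho_i^2/\|g\|^2<(1-\eta)^{-2}-1\le4\eta.$$

In particular, $\rho_i\le\sqrt\eta\,T$.

Put $\Sigma=\hat\Delta_1+\hat\Delta_2\subseteq K$. By Eq. (6) and $\nu(\hat\Delta_1\cap\hat\Delta_2)\le\psi$,

$$\nu(\Sigma)\ge(1-\eta)^2\psi.$$

Choose $x\in\Gamma$ projecting to $y_1-y_2=(y_1+b)-(y_2+b)$. As $g\in\Sigma$,

$$\operatorname{dist}(x,\operatorname{span}\Sigma)\le\rho_1+\rho_2\le2\sqrt\eta\,T.$$

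On the other hand, $\langle\varphi,x\rangle=m_2-m_1\ne0$ while $\varphi\perp\Sigma$. Thus $x\notin\operatorname{span}\Sigma$, and Eq. (5) gives

$$\nu(\Sigma+\mathbb Zx)\ge\frac{(1-\eta)^2\psi}{2\sqrt\eta}=2(1-\eta)^2T^d>T^d.$$

This contradicts $\Psi(\Gamma)\le T^d$. ∎

**Lemma 6.** *The first stage needs at most $8T^{2d}$ corrections.*

*Proof.* When the guess is wrong, its value of $\Psi(K_m)$ is at least that of the true integer. Lemma 5 then forces $\Psi(K')\le(1-\eta)\psi$, so

$$\Psi(K')^{-2}\ge(1+2\eta)\psi^{-2}=\psi^{-2}+\frac1{8T^{2d}}.$$

By Lemma 4, the quantity $\Psi(K)^{-2}$ never decreases. It always lies in $(0,1]$, and the bound follows. ∎

### 4.3 Second Stage: Recovering the Sequences

Now fix the final $P$ and $\varphi$, for which Eq. (7) holds. Define rational subspaces

$$A_r=\{x\in U_0:\ x\perp P^+,\ S^rx\in P\}\qquad(1\le r\le n).$$

They increase with $r$, since $SP\subseteq P$. We have $A_1=0$, because its elements both lie in $P^+$ and are orthogonal to it. We also have $A_n=U_0\cap(P^+)^\perp$, because $S^nU=0$. Thus $\varphi$ determines the affine space $F+A_n$.

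For $r=n-1,\dots,1$, the decoder passes from $F+A_{r+1}$ to $F+A_r$. It ends with $F+A_1=\{F\}$.

The key observation is that the quadratic equation at lag $r$ is affine on $F+A_{r+1}$. Take $f\in F+A_{r+1}$ and $x\in A_{r+1}$. Then $S^rx\in P^+$, so $\langle x,S^rx\rangle=0$ and $\langle f,S^rx\rangle=\langle\varphi,S^rx\rangle$. By Eq. (3),

$$\langle f+x,S^r(f+x)\rangle=\langle f,S^rf\rangle+2\langle\varphi,S^rx\rangle.$$

Imposing Eq. (4) at lag $r$ therefore amounts to solving one linear equation. The result is the affine space $F+B_r$, where

$$B_r=\{x\in A_{r+1}:\langle\varphi,S^rx\rangle=0\}.$$

Since $\varphi\perp P$, we have $A_r\subseteq B_r\subseteq A_{r+1}$.

Let $\pi_r$ be the orthogonal projection onto $B_r\cap A_r^\perp$. It maps the integer points of $F+B_r$ onto the translated lattice

$$\pi_rF+\Lambda_r,\qquad \Lambda_r=\pi_r(B_r\cap L).$$

The decoder can compute this set. Identifying the point $\pi_rF$ in it determines $F+A_r$. **The decoder guesses a point of smallest norm.**

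**Lemma 7.** *The lattice $\Lambda_r$ has rank at most $d$, and all its nonzero vectors are longer than $\mu$. The second stage needs at most $4E/\mu^2$ corrections.*

*Proof.* The map $S^r$ induces an injection $B_r/A_r\to P^+/P$, which bounds the rank.

Let $x\in B_r\cap L$ with $x\notin A_r$. Then $S^rx$ lies in $P^+\cap L\cap U$, is orthogonal to $\varphi$, and is not in $P$. Its projection onto $P^\perp$ is therefore a nonzero vector of $K\cap U$. Since $S^r$ is a contraction taking $A_r$ into $P$, Eq. (7) gives

$$\|\pi_rx\|=\operatorname{dist}(x,A_r)\ge\operatorname{dist}(S^rx,P)>\mu.$$

If the guess $y$ is wrong, then $\mu<\|y-\pi_rF\|\le2\|\pi_rF\|$. The range of $\pi_r$ lies in $A_{r+1}\cap A_r^\perp$, so these ranges are mutually orthogonal. Hence $\sum_r\|\pi_rF\|^2\le E$, and at most $4E/\mu^2$ terms of this sum exceed $\mu^2/4$. ∎

### 4.4 Proof of Theorem 1

**Length.** By Lemmas 6 and 7, the total number of corrections is at most

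$$8(2\mu)^{2d}+4E/\mu^2=O\big(E^{d/(d+1)}\big).$$

A correction specifies one of at most $(d+1)n$ steps and an index in the candidate list for that step. In the first stage, Eq. (8) leaves at most $2\mu\sqrt E+1$ candidates. In the second stage, the candidates are the points of $\pi_rF+\Lambda_r$ of norm at most $\sqrt E$. A packing argument and Lemma 7 bound their number by $(1+2\sqrt E/\mu)^d$.

Each correction thus takes $O(\log(nE))$ bits. The same bound covers the last column of $F$ and the number of corrections. Padding to a common length gives the stated $q$, because $E=2c_0$ and $d=2k$. Every solution is encoded by some string of this length.

**Running time.** Consider the corrected run for a solution $F$. Each first-stage step multiplies $\det(P\cap L)$ by $\|g\|\le\mu$. Hence $\det(P\cap L)\le\mu^{dn}$, and the reduced echelon basis of $P$ has polynomial bit size.

Every other subspace and projection is defined from $P$, $F$ and the powers of $S$ by a bounded number of rational linear-algebra operations. These objects also have polynomial bit size when stored in canonical form. Integer points of rational affine spaces, and hence all lattice bases and lifts used above, are computable in polynomial time by Hermite normal forms [19].

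The remaining tasks concern lattices of rank at most $d$, which is fixed. In fixed rank, an LLL-reduced basis [20] lists the points of a translated lattice in a ball. The time is polynomial in the bit size and in the ratio of the radius to the minimum distance. This handles the second stage, by Lemma 7.

In the first stage, $\Psi(\Gamma)\le T^d$ shows that every nonzero vector of $\Gamma$ has length at least $T^{1-d}$, and likewise for $\Gamma'$. So $g$ is found in polynomial time. A sublattice attaining $\Psi(K_m)$ has determinant at most $T^d$. The lengths in an LLL-reduced basis of it have product at most $2^{d^2}T^d$, so each is at most $(2T)^{d^2}$. There are polynomially many vectors of $K_m$ this short, and trying all sets of at most $d$ of them computes $\Psi(K_m)$. All comparisons are exact, because the squares of the quantities compared are rational.

On an arbitrary string $z$, the decoder returns "fail" if an instruction is invalid or this polynomial time bound is exceeded. It checks Eq. (1) before returning any tuple. ∎

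### 4.5 Construction of the Circuits and Proof of Theorem 2

Part 1 follows from Theorem 1.

For part 2, a layer with $\beta=\gamma=\pi$ is the Grover iterate, up to a global phase. Let $\sin^2\theta$ be the fraction of strings with $C(z)=0$. If this fraction is $1$, there is nothing to prove. Otherwise it lies between $2^{-q}$ and $1-2^{-q}$, so $\sin2\theta\ge2^{-q/2}$. Boyer et al. [21, Lemma 2] show that a uniformly random number of iterations from $\{0,\dots,\ell-1\}$ succeeds with probability

$$\frac12-\frac{\sin(4\ell\theta)}{4\ell\sin2\theta}.$$

For $\ell=\lceil2^{q/2}\rceil$, this is at least $1/4$.

For part 3, expand $\hat H_C$ into at most $2^q$ commuting products of $\hat\sigma^z$ operators. The exponential of each product is one $Z$-rotation between two CNOT ladders, as in [12]. It uses $O(q)$ gates and no ancillas. The mixer becomes diagonal after a Hadamard gate on every qubit, so the same construction applies to it.

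With workspace, compute $C(z)$ reversibly [22], apply the phase, and uncompute. This takes polynomial size by Theorem 1. The mixer is treated in the same way, using the test $z=0$. ∎

### 4.6 Proof of Proposition 3

Choose all $kn$ entries independently and uniformly from $\{-h,\dots,h\}$, and define $c$ by Eq. (1). Always $c_0=O(nh^2)$. For $r\ge1$, the products occurring in $c_r$ have mean zero and are pairwise uncorrelated, so $\mathbb E\,c_r^2=O(nh^4)$.

By Markov's inequality, at least half of the tuples have $c$ in a Euclidean ball of radius $O(nh^2)$. By comparison of volumes, this ball contains at most $(\kappa\sqrt n\,h^2)^n$ integer points, for a constant $\kappa$. Some $c$ therefore has at least

$$\frac12\left(\frac{2^kh^{k-2}}{\kappa\sqrt n}\right)^n$$

solutions. This is at least $2^n$ when $h$ is a sufficiently large constant multiple of $n^{1/(2k-4)}$, and then $c_0=O(n^{(k-1)/(k-2)})$. Any encoding that reaches all these solutions has $q\ge n$. ∎
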